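\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\Large\bfseries}{\S\thesection}{1em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{teo}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Lower bounds for the number of alternating fields.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N_n(X)$ be the number of degree $n$ number fields with Galois group $A_n$ and discriminant at most $X$. We prove that $N_5(X)\gg X^{2/7}$. We also prove that $N_n(X)\gg X^{1/8}$ for every $n\ge 6$. The exponent predicted by Malle is $1/2$.
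\end{abstract}

\section*{Introduction}

Let $N_n(X)$ be the number of isomorphism classes of degree $n$ number fields of discriminant at most $X$ whose normal closure has Galois group $A_n$. Hilbert \cite{Hi} showed that $N_n(X)$ tends to infinity, and Malle's conjecture \cite{Ma} predicts that $N_n(X)=X^{1/2+o(1)}$ for all $n\ge3$. The predicted lower bound is known for the solvable groups $A_3$ and $A_4$, see \cite{Co} and \cite{Ba}, and it is open for every $n\ge5$. In that range Pierce, Turnage-Butterbaugh and Wood \cite{PTW} obtained, up to $\varepsilon$, the exponent $(1-2/n!)/(4n-4)$, which for $n=5$ is a little less than $1/16$. For $n\ge6$ Landesman, Lemke Oliver and Thorne \cite{LLT} obtained the exponents
\[
\frac{(n-4)(n^2-4)}{8(n^3-n^2)}\quad(n\text{ even}),\qquad \frac{(n-7)(n+2)}{8n^2}\quad(n\text{ odd}),
\]
both of which are less than $1/8$. These are the best published bounds known to us. We do not reach the conjectured exponent, but we improve on these bounds in every degree $n\ge5$. The main result concerns the first open case.

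\begin{teo}[cf. Theorem \ref{quintic}]
As $X\to\infty$ we have $N_5(X)\gg X^{2/7}$.
\end{teo}

The polynomials behind this theorem exist in every odd degree. Together with Hilbert's polynomials in even degree they lead to the following.

\begin{teo}[cf. Theorem \ref{general}]
Let $n\ge6$. As $X\to\infty$ we have $N_n(X)\gg_n X^{1/8}$. If $n$ is odd, the exponent can be replaced by $\frac{n^2-9}{8(n+1)(n-2)}$.
\end{teo}

\section{Notation and preliminary facts}

\subsection{Notation}

\begin{itemize}
\item For a number field $K$ we write $O_K$ for its ring of integers and $D_K$ for its discriminant. If the Galois group of $K$ is alternating, then $D_K$ is a square.

\item For a prime $p$, $v_p$ is the valuation on $\overline{\Q}_p$ with $v_p(p)=1$. The maximal unramified extension of $\Q_p$ is $\Q_p^{\rm ur}$, and its ring of integers is $\Z_p^{\rm ur}$.

\item For a polynomial $F$ in $x$, the coefficient of $x^i$ is $c_i$, and $F'$ is the derivative with respect to $x$.

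\item $T$ is a large real parameter. Implied constants may depend on $n$, on $\varepsilon$ and on the family of polynomials under study. They never depend on $T$ or on an individual field.
\end{itemize}

\subsection{Families of polynomials}

\begin{definition}
A weighted family of degree $n$ is a polynomial $F\in\Q[z_1,\dots,z_r][x]$ that is monic of degree $n$ in $x$, and homogeneous of weight $n$ when $x$ has weight $1$ and each $z_i$ has a positive integer weight $w_i$. It is alternating if its Galois group over $\Q(z_1,\dots,z_r)$ is $A_n$.
\end{definition}

We write $F_z$ for the specialization at $z$, and $B(T)$ for the set of $z\in\Z^r$ with $|z_i|\le T^{w_i}$ for all $i$. For $z\in B(T)$ the roots of $F_z$ are $O(T)$. Replacing each $z_i$ by a fixed multiple of itself, we can always arrange that $F$ has integer coefficients.

The first two lemmas control Galois groups.

\begin{lemma}\label{groups}
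Let $n\ge5$ and let $G\subseteq S_n$ be a transitive group containing a $3$-cycle. Then $G\supseteq A_n$ in each of the following cases:
\begin{enumerate}
\item $G$ contains an $(n-1)$-cycle;
\item $n$ is odd and $G$ contains an $(n-2)$-cycle;
\item $G$ is generated by cycles of prime length.
\end{enumerate}
\end{lemma}

\begin{proof}
By Jordan's theorem a primitive group with a $3$-cycle contains $A_n$, so it suffices to prove primitivity. In the first case $G$ is doubly transitive. In the second, a block with more than one point has at least three. The block through a fixed point of the $(n-2)$-cycle is stable under the cycle and meets its support, so it has at least $n-1$ points and is the whole set. In the third case, a cycle of prime length $\ell$ cannot move a block with two or more points, since it would then move at least $2\ell$ points. So $G$ fixes every such block, and by transitivity the block is the whole set.
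\end{proof}

\begin{lemma}\label{congruence}
Let $F$ be an alternating family of degree $n\ge5$ with integer coefficients. There is a congruence class in $\Z^r$ on which $F_z$ has Galois group $A_n$.
\end{lemma}

\begin{proof}
The discriminant of $F$ is a square in $\Q[z_1,\dots,z_r]$, so every separable $F_z$ has group inside $A_n$. By Hilbert's irreducibility theorem the group is $A_n$ for some $z^0\in\Z^r$. By Chebotarev's theorem, each even cycle type is the factorization type of $F_{z^0}$ modulo some prime not dividing its discriminant. If $z\equiv z^0$ modulo these primes, then the group of $F_z$ contains every even cycle type. For $n$ odd it contains an $n$-cycle, and for $n$ even it contains the types $(n-1,1)$ and $(n-2,2)$. In both cases it is transitive, and Lemma \ref{groups} applies.
\end{proof}

The next lemma, a special case of Ore's index estimate, removes a known factor from the discriminant.

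\begin{lemma}\label{index}
Let $F\in\Z[x]$ be monic and irreducible of degree $n$, with root $\theta$, and let $K=\Q(\theta)$. Let $2\le h\le n$, and suppose that $b$ is an integer with $b^{h-i}\mid c_i$ for $0\le i<h$. Then $b^{h(h-1)}D_K$ divides $\disc F$.
\end{lemma}

\begin{proof}
For $1\le l\le h-1$ put
\[
\omega_l=\sum_{i>l}c_i\theta^{i-l}=-\sum_{i\le l}c_i\theta^{i-l}.
\]
Let $v$ be a non-archimedean valuation of $K$. If $v(\theta)\ge v(b)$, every term of the first sum has valuation at least $(h-l)v(b)$. If $v(\theta)<v(b)$, the same holds for the second sum. Hence $\omega_l/b^{h-l}\in O_K$. Now $\omega_l$ is a monic polynomial in $\theta$ of degree $n-l$. So these integers, together with $1,\theta,\dots,\theta^{n-h}$, span a lattice that contains $\Z[\theta]$ with index $|b|^{h(h-1)/2}$.
\end{proof}

\begin{lemma}\label{points}
Let $V\subseteq\C^n$ be an algebraic set of dimension $r$. Let $K$ be a number field with complex embeddings $\sigma_1,\dots,\sigma_n$. The number of $\theta\in O_K$ such that $\max_i|\sigma_i\theta|\le T$ and $(\sigma_1\theta,\dots,\sigma_n\theta)\in V$ is $O_V(T^r)$.
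\end{lemma}

\begin{proof}
Take a Minkowski reduced basis of $O_K$ for the form $\sum_i|\sigma_i\theta|^2$. This form has minimum $n$, so the coordinates of the elements being counted are $O(T)$. A linear change of coordinates preserves the dimensions and degrees of the components of $V$. An irreducible affine variety of dimension $d$ and degree $e$ contains at most $e(2H+1)^d$ integer points with coordinates bounded by $H$, and the lemma follows.
\end{proof}

In the quintic case we also use two classical estimates.

\begin{theorem}[Konyagin \cite{Ko}]\label{konyagin}
Let $f\in\Z[s]$ be a cubic polynomial whose coefficients have no common factor. The number of roots of $f$ modulo a positive integer $d$ is $O(d^{2/3})$, with an absolute constant.
\end{theorem}

\begin{theorem}[Bombieri, Pila \cite{BP}]\label{bp}
An absolutely irreducible plane cubic curve has $O_\varepsilon(H^{1/3+\varepsilon})$ integer points in a square of side $H\ge1$, with a constant that does not depend on the curve.
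\end{theorem}

\subsection{Outline of the proof}

As in \cite{EV} and \cite{LLT}, we count polynomials and then bound the number of those that define a given field. The roots of the members of a family lie on a variety of small dimension, and this already gives a useful bound.

\begin{proposition}\label{principle}
Let $F$ be an alternating family of degree $n\ge5$ with integer coefficients. Suppose that
\begin{enumerate}
\item the only $z\in\C^r$ with $F_z=x^n$ is $z=0$;
\item for $z\in B(T)$ with $F_z$ irreducible, the field it defines has discriminant $O(T^e)$.
\end{enumerate}
Then $N_n(X)\gg X^{\gamma}$, where $\gamma=\frac1e\sum_i(w_i-1)$.
\end{proposition}

\begin{proof}
The map $z\mapsto F_z$ is weighted homogeneous and its fibre over $x^n$ is a point, so it is a finite morphism. Thus its fibres have bounded size, and the ordered tuples of roots of the polynomials $F_z$, $z\in\C^r$, form an algebraic set $V\subseteq\C^n$ of dimension $r$. By Lemma \ref{congruence} there are $\gg T^{\sum w_i}$ points $z\in B(T)$ for which $F_z$ has group $A_n$. By Lemma \ref{points} each field arises from $O(T^r)$ of them. This gives $\gg T^{\sum(w_i-1)}$ fields of discriminant $O(T^e)$.
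\end{proof}

In \S\ref{anydegree} we apply this to two families. For $n=5$ we do better in two ways. First, we pass to a subfamily of $\asymp T^4$ quintics whose fields have discriminant $O(T^{14})$, although the polynomials have discriminant of size $T^{20}$. Second, we show that after a sieve each field occurs $O(1)$ times. Two essentially different roots of size $T$ in one field would produce a lattice in $O_K$ on which the trace form has determinant $O(T^{12})$, while the ramification forces that determinant to be larger. Recovering a polynomial from the shortest vectors of a ring is an idea used for $S_n$-fields in \cite{BSW}.

\section{Fields of arbitrary degree}\label{anydegree}

The construction depends on the parity of $n$. We begin with the even case, which is shorter.

\subsection{Even degree}

Let $n=2h+2\ge6$. We use the polynomials of Hilbert \cite{Hi}, on which \cite{LLT} is also based:
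\[
F=n\int_0^x y\,g(y)^2\,dy+(-1)^{n/2}w^2,\qquad g=x^h+g_1x^{h-1}+\dots+g_h .
\]
This is a weighted family in which $g_i$ has weight $i$ and $w$ has weight $h+1$.

\begin{proposition}\label{even}
If $n\ge6$ is even, then $N_n(X)\gg X^{1/8}$.
\end{proposition}

\begin{proof}
Since $F'=nxg^2$, we have $\disc F=n^nw^2\Res(g,F)^2$, which is a square. Specialize $g$ to a real polynomial with distinct positive roots. Then $\Psi=F-F(0)$ is strictly increasing on $[0,\infty)$, so its critical points have distinct images. Hence the Galois group of $\Psi+t$ over $\C(t)$ is transitive and is generated by a transposition and $h$ cycles of length $3$. By Lemma \ref{groups} it is $S_n$. Over the quadratic extension $\C(w)$ the group still contains $A_n$, so the family is alternating.

If $F=x^n$, then $g=x^h$ and $w=0$. Scale the parameters so that the coefficients are integers. As $w^2\mid c_0$ and $c_1=0$, Lemma \ref{index} shows that the field discriminant divides $w^{-2}\disc F$, a polynomial of weight $n(n-2)=4h(h+1)$. Finally $\sum(w_i-1)=h(h+1)/2$, and Proposition \ref{principle} gives the result.
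\end{proof}

\subsection{Odd degree}\label{odd}

Let $n=2j-1\ge5$ and $k=n-2$. Following Mestre \cite{Me}, we look for a pencil of polynomials whose Wronskian is a constant times a square. We ask that the pencil contain the quadratic $P=x^2-a$. Put
\[
R=x^j+r_{j-1}x^{j-1}+\dots+r_0,
\]
where $r_j=1$, the coefficients $r_2,\dots,r_{j-1}$ are free, and
\[
r_0=\sum_{\substack{i\ge2\\ i\text{ even}}}(2i-1)\,r_i\,a^{i/2},\qquad
r_1=-\sum_{\substack{i\ge3\\ i\text{ odd}}}(2i-1)\,r_i\,a^{(i-1)/2}.
\]
These two formulas say that $P$ divides $2xR'-R$. They also show that $R\equiv a(U+Vx)\pmod P$ for some $U,V\in\Z[a,r_2,\dots,r_{j-1}]$, with $U\equiv4r_2\pmod a$.

Let $\alpha^2=a$. The residue of $R^2/P^2$ at $\alpha$ is $R(\alpha)\big(2\alpha R'(\alpha)-R(\alpha)\big)/(4\alpha^3)=0$, and likewise at $-\alpha$. Therefore
\[
\frac{R^2}{P^2}=S+\sum_{\pm}\frac{a(U\pm V\alpha)^2}{4(x\mp\alpha)^2}=S-\Big(\frac{aL}{P}\Big)',
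\qquad L=\tfrac12(U^2+aV^2)x+aUV,
\]
where $S$ is a monic polynomial of degree $k-1$. We define
\begin{equation}\label{defF}
F=P\cdot\Big(k\int_0^xS(y)\,dy-t\Big)-kaL,\qquad a=(-1)^jk\,b^2 .
\end{equation}
This is a weighted family of degree $n$ in which $b$, $r_i$ and $t$ have weights $1$, $j-i$ and $k$. By construction $(F/P)'=kR^2/P^2$, that is,
\begin{equation}\label{wronskian}
F'P-FP'=kR^2 .
\end{equation}

\begin{lemma}\label{oddgroup}
The family \eqref{defF} is alternating, and
\begin{equation}\label{discF}
\disc F=4k^{n-1}b^2\prod_{R(\rho)=0}\Big(\frac{F(\rho)}{P(\rho)}\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{wronskian}, $F'(\theta)=kR(\theta)^2/P(\theta)$ at each root $\theta$ of $F$, and $F(\pm\alpha)=\mp kR(\pm\alpha)^2/(2\alpha)$. Put $E=R(\alpha)R(-\alpha)=\prod_\rho P(\rho)$. Then
\[
\prod_\theta P(\theta)=F(\alpha)F(-\alpha)=-\frac{k^2E^2}{4a},\qquad
\prod_\theta R(\theta)=\pm E\prod_\rho\frac{F(\rho)}{P(\rho)} .
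\]
Substituting into $\disc F=(-1)^{j-1}\prod_\theta F'(\theta)$ gives \eqref{discF}. As $n-1$ is even, the discriminant is a square.

It remains to find values of $a,r_2,\dots,r_{j-1}$ for which the group of $F$ over $\C(t)$ contains $A_n$. Choose real $r_i$ such that $R_0=x^{j-2}+r_{j-1}x^{j-3}+\dots+r_2$ has distinct nonzero real roots, and let $a\ne0$ be small. Then $R(\pm\alpha)\ne0$, so $\Phi=F/P+t$ is a rational function of degree $n$ with poles of orders $n-2,1,1$. Its monodromy group is therefore transitive and contains an $(n-2)$-cycle. Its critical points in $\C$ are the roots of $R$.

Let $a\to0$. Then $R\to x^2R_0$ and $S\to R_0^2$. Since $R(\alpha x)/a\to r_2(x^2+3)$, two roots $\rho$ of $R$ satisfy $\rho^2/a\to-3$. For these $P(\rho)/a\to-4$ and $L(\rho)\to0$, so $\Phi(\rho)\to0$. The other $j-2$ roots are simple and tend to the roots $\rho_0$ of $R_0$. Their critical values tend to the numbers $k\int_0^{\rho_0}R_0^2$, which are distinct and nonzero. So for small $a$ some fibre of $\Phi$ has a single ramified point, of index $3$. This gives a $3$-cycle, and Lemma \ref{groups} applies.
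\end{proof}

\begin{proposition}\label{oddbound}
If $n\ge5$ is odd, then $N_n(X)\gg X^{\gamma}$ with $\gamma=\frac{n^2-9}{8(n+1)(n-2)}$.
\end{proposition}

\begin{proof}
If $F=x^n$, then \eqref{wronskian} reads $x^{n-1}(kx^2-na)=kR^2$. This forces $a=0$ and $R=x^j$, and then $t=0$.

By \eqref{defF}, $c_0/b^2$ and $c_1/b^2$ are polynomials of positive weight. Scale the parameters so that they and $F$ have integer coefficients. By Lemma \ref{index} the field discriminant divides $b^{-2}\disc F$. This is a polynomial, because $\disc F$ is a polynomial in $a$ that vanishes at $a=0$. Its weight is $n(n-1)-2=(n+1)(n-2)$. Finally,
\[
\sum(w_i-1)=\frac{(j-2)(j-3)}2+(k-1)=\frac{n^2-9}{8},
\]
and Proposition \ref{principle} gives the result.
\end{proof}

\begin{theorem}\label{general}
Let $n\ge6$. Then $N_n(X)\gg_n X^{1/8}$. If $n$ is odd, the exponent can be replaced by $\frac{n^2-9}{8(n+1)(n-2)}$.
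\end{theorem}

\begin{proof}
Combine Propositions \ref{even} and \ref{oddbound}, noting that $n^2-9\ge(n+1)(n-2)$ for $n\ge7$.
\end{proof}

\section{Quintic fields}

Take $n=5$ in \S\ref{odd} and substitute $r_2=u$, $t=bs+99ub^2$. Then
\[
P=x^2+3b^2,\qquad R=x^3+ux^2+15b^2x-9ub^2,
\]
and
\begin{equation}\label{quinticF}
\begin{split}
F={}&x^5+3ux^4+3(u^2+25b^2)x^3-b(s+90ub)x^2\\
&+81u^2b^2x-3b^3(s-45ub).
\end{split}
\end{equation}
The parameters $u,b,s$ have weights $1,1,2$, and $F'P-FP'=3R^2$. Write $F=F_0-bsP$, where $F_0$ does not involve $s$. Division by $R$ shows that
\[
F_0\equiv YP\pmod R,\qquad\text{where } Y=8ux^2+(9u^2+75b^2)x .
\]
Computing symmetric functions of the roots of $R$, we find
\begin{equation}\label{product}
\prod_{R(\rho)=0}\big(bs-Y(\rho)\big)=b^2m,
\end{equation}
where $m$ is the following polynomial of weight $7$:
\begin{align*}
m={}&bs^3+u(u^2+315b^2)s^2-9b(73u^4-1050u^2b^2-9375b^4)s\\
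&-27u(27u^6+6891u^4b^2+59625u^2b^4+140625b^6).
\end{align*}
By \eqref{discF} we have $\disc F=(18b^3m)^2$. The purpose of the substitution is that now $b\mid c_2$, $b^2\mid c_1$ and $b^3\mid c_0$. So if $u,b,s$ are integers and $F$ is irreducible, Lemma \ref{index} with $h=3$ shows that the field $K$ defined by $F$ satisfies
\begin{equation}\label{upper}
D_K\mid(18m)^2 .
\end{equation}

\begin{example}\label{example}
For $(u,b,s)=(0,1,1)$ we get $F=x^5+75x^3-x^2-3$ and $m=84376=2^3\cdot53\cdot199$. This polynomial is separable modulo $5$ and $7$. It has no root modulo $7$ and exactly two roots modulo $5$. The Frobenius elements at these primes are even, so they have orders $5$ and $3$. Hence \eqref{quinticF} has Galois group $A_5$ whenever $(u,b,s)\equiv(0,1,1)\pmod{35}$.
\end{example}

We thus have $\asymp T^4$ polynomials defining $A_5$-fields of discriminant $O(T^{14})$. The rest of the paper shows that they define $\asymp T^4$ different fields.

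\begin{theorem}\label{quintic}
As $X\to\infty$ we have $N_5(X)\gg X^{2/7}$.
\end{theorem}

\subsection{Ramified primes}

Put
\[
\Delta=6b\cdot\Res(P,R)\cdot\disc_s(m)\in\Z[u,b].
\]
This is a homogeneous polynomial. It is not zero, as one sees by taking $u=0$.

\begin{lemma}\label{local}
Let $u,b,s$ be integers for which $F$ has group $A_5$, and let $K=\Q(\theta)$ with $F(\theta)=0$. Let $p\nmid\Delta$ be a prime such that $e=v_p(m)$ is $1$ or $2$. Then $p^2\mid D_K$. Exactly three embeddings $\sigma_1,\sigma_2,\sigma_3\colon K\to\overline{\Q}_p$ have image not contained in $\Q_p^{\rm ur}$, and they satisfy $v_p(\sigma_i\theta-\sigma_1\theta)\ge e/3$.
\end{lemma}

\begin{proof}
Since $p\nmid\Delta$, the three numbers $Y(\rho)$ in \eqref{product} have distinct residues. So the roots of $R$ have distinct residues and lie in $\Z_p^{\rm ur}$, and $R'(\rho)$ and $P(\rho)$ are units at each of them. By \eqref{product} there is a root $\rho$ with $v_p(bs-Y(\rho))=e$.

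The function $F_0/P$ takes the value $Y(\rho)$ at $\rho$, and its derivative is $3R^2/P^2$. Therefore $F_0-Y(\rho)P=(x-\rho)^3G$, where $G\in\Z_p^{\rm ur}[x]$ and $G(\rho)=R'(\rho)^2/P(\rho)$ is a unit. Thus
\[
F=(x-\rho)^3G-\big(bs-Y(\rho)\big)P .
\]
The Newton polygon of $F(x+\rho)$ begins with the segment from $(0,e)$ to $(3,0)$. So exactly three roots of $F$ differ from $\rho$ by an element of valuation $e/3$. Since $3\nmid e$, they form one orbit of the inertia group. The inertia group lies in the stabilizer in $A_5$ of these three roots, which has order $6$. As $p>3$, it is tame and hence cyclic, so it is generated by a $3$-cycle. This gives $v_p(D_K)=2$ and the description of the embeddings.
\end{proof}

\subsection{A sieve}

Put $W=25c_2-15c_3c_4+4c_4^3$, where the $c_i$ are the coefficients of \eqref{quinticF}. This polynomial has weight $3$, and it is not zero because it contains the term $-25bs$. Fix a compact box $\mathcal B\subset\R_{>0}^3$ with nonempty interior on which $m\Delta W$ does not vanish. Let $\mathcal A(T)$ be the set of $(u,b,s)\in\Z^3$ such that
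\[
(u/T,\,b/T,\,s/T^2)\in\mathcal B,\qquad (u,b,s)\equiv(0,1,1)\pmod{35},\qquad \gcd(u,b)=1 .
\]
Then $\#\mathcal A(T)\asymp T^4$. On $\mathcal A(T)$ we have $|m|\asymp T^7$, $W\neq0$ and $0<|\Delta|\le T^{O(1)}$.

\begin{definition}
A triple in $\mathcal A(T)$ is good if $m=m_0m_1q^2$, where $m_0,m_1,q$ are pairwise coprime integers such that
\begin{enumerate}
\item $|m_0|\le T^{2/5}$;
\item $m_1$ is positive, squarefree and prime to $\Delta$;
\item $q=1$, or $q$ is a prime larger than $T^2$ that does not divide $\Delta$.
\end{enumerate}
\end{definition}

The factor $q^2$ is allowed because the sieve below does not remove it. It will do no harm.

\begin{proposition}\label{sieve}
All but $o(T^4)$ triples in $\mathcal A(T)$ are good.
\end{proposition}

\begin{proof}
Fix $(u,b)$ and regard $m$ as a cubic polynomial in $s$, where $s\ll T^2$. Its first two coefficients are $b$ and $u(u^2+315b^2)$, which are coprime. We discard three sets of values of $s$. Each will have size $o(T^2)$, uniformly in $(u,b)$.

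\begin{itemize}
\item Let $d_1$ be the largest divisor of $m$ composed of primes dividing $\Delta$. We discard $s$ if $d_1>T^{1/10}$. In that case $d_1$ has a prime factor $p>T^{1/10}$, or else a divisor $d\in(T^{1/10},T^{1/5}]$. There are $O(1)$ such primes $p\mid\Delta$, and each divides $m$ for $O(T^2/p+1)$ values of $s$. The number of possible $d$ is at most
\[
T^{\varepsilon}\prod_{p\mid\Delta}(1-p^{-\varepsilon})^{-1}\ll T^{2\varepsilon},
\]
and by Theorem \ref{konyagin} each divides $m$ for $O(T^2d^{-1/3})$ values of $s$. So $O(T^{2-1/30+2\varepsilon})$ values are discarded.

\item Let $d_2=\prod p^{\lfloor v_p(m)/2\rfloor}$, over the primes $p\le T^2$ with $p\nmid\Delta$. We discard $s$ if $d_2>T^{1/10}$. In that case $d^2\mid m$ for some $d$ prime to $\Delta$, which either lies in $(T^{1/10},T^{1/5}]$ or is a prime in $(T^{1/10},T^2]$. By Hensel's lemma $m$ has at most $3^{\omega(d)}$ roots modulo $d^2$, where $\omega(d)$ is the number of prime factors of $d$. The number of values discarded is therefore
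\[
\ll\sum_d3^{\omega(d)}\Big(\frac{T^2}{d^2}+1\Big)\ll T^{19/10+\varepsilon}+\frac{T^2}{\log T}.
\]

\item We discard $s$ if $p^3\mid m$ for some prime $p>T^2$. Then $m=\ell p^3$ with $0<|\ell|\ll T$ and $p\ll T^{7/3}$. For fixed $\ell$ the cubic curve $m(s)=\ell y^3$ is absolutely irreducible, since $m$ has simple roots. By Theorem \ref{bp} it has $O(T^{7/9+\varepsilon})$ integer points with $s,y\ll T^{7/3}$. So $O(T^{16/9+\varepsilon})$ values are discarded.
\end{itemize}

Consider a value of $s$ that remains. Let $m_1$ be the product of the primes $p\nmid\Delta$ with $v_p(m)=1$. Let $q$ be the product of the primes $p\nmid\Delta$ with $p>T^2$ and $v_p(m)=2$. There is at most one such prime, since $|m|\ll T^7$. The cofactor $m_0=m/(m_1q^2)$ satisfies $|m_0|\le d_1d_2^3\le T^{2/5}$, so the triple is good.
\end{proof}

\subsection{Proof of Theorem \ref{quintic}}

We first record a case of the linear Cauchy--Davenport inequality of \cite{HLX}. The trace form gives a short proof.

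\begin{lemma}\label{span}
Let $K$ be a quintic field and let $1,\theta,\tilde\theta\in K$ be linearly independent over $\Q$. Then these three elements, together with two of $\theta^2,\theta\tilde\theta,\tilde\theta^2$, form a basis of $K$.
\end{lemma}

\begin{proof}
Otherwise there is $\beta\in K^*$ such that $x\mapsto\tr_{K/\Q}(\beta x)$ vanishes on all six monomials. Then $1,\theta,\tilde\theta$ span a totally isotropic subspace for the form $\tr_{K/\Q}(\beta xy)$. But a non-degenerate form of dimension $5$ has no totally isotropic subspace of dimension $3$.
\end{proof}

\begin{proposition}\label{unique}
Let $T$ be large. Two good triples that have the same $q$ and define isomorphic fields are equal.
\end{proposition}

\begin{proof}
Let $(u,b,s)$ and $(\tilde u,\tilde b,\tilde s)$ be the triples, and let $\theta,\tilde\theta$ be roots of the corresponding polynomials $F,\tilde F$ in the same field $K$.

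Suppose first that $1,\theta,\tilde\theta$ are linearly independent. Let $\omega_1,\dots,\omega_5\in O_K$ be a basis given by Lemma \ref{span}. The determinant of the trace form in this basis is $D_K$ times a nonzero square, so
\[
\det\big(\tr_{K/\Q}(\omega_i\omega_l)\big)=\det(\sigma_i\omega_l)^2=\delta^2
\]
for a positive integer $\delta$ with $D_K\mid\delta^2$. Here the $\sigma_i$ may be taken to be the embeddings of $K$ into $\C$ or into any $\overline{\Q}_p$. All complex conjugates of $\theta$ and $\tilde\theta$ are $O(T)$, and the monomials $\omega_l$ have degrees $0,1,1,2,2$. Hence
\begin{equation}\label{small}
\delta\ll T^6 .
\end{equation}

Now write $m=m_0m_1q^2$ for the first triple. By Lemma \ref{local} we have $m_1^2\mid D_K$, so $m_1\mid\delta$. If $q>1$, apply Lemma \ref{local} at $p=q$ to both triples, with $e=2$. The three embeddings in that lemma depend only on $K$. They agree on both $\theta$ and $\tilde\theta$, and hence on every $\omega_l$, up to elements of valuation at least $2/3$. Subtracting one of the corresponding rows of $(\sigma_i\omega_l)$ from the other two gives $v_q(\delta)\ge4/3$. Since $\delta$ is an integer, $q^2\mid\delta$. So in all cases
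\[
\delta\ge m_1q^2=|m|/|m_0|\gg T^{7-2/5},
\]
which contradicts \eqref{small}.

Therefore $\tilde\theta=\lambda(\theta-\nu)$ with $\lambda\in\Q^*$ and $\nu\in\Q$. For a monic quintic $f$ with coefficients $c_i$, put
\[
J(f)=25c_1-c_4^2(3c_3-c_4^2).
\]
Inspection of \eqref{quinticF} gives $J(F)=J(\tilde F)=0$. Multiplying the roots of $f$ by $\lambda$ multiplies $J(f)$ by $\lambda^4$, so $J$ also vanishes on $F(x+\nu)$, the minimal polynomial of $\theta-\nu$. On the other hand, direct expansion gives
\[
J\big(F(x+\nu)\big)=J(F)+2\nu W .
\]
As $W\ne0$, we get $\nu=0$ and $\tilde\theta=\lambda\theta$. Comparing the coefficients $c_4$ and $c_3$ gives $\tilde u=\lambda u$ and $\tilde b^2=\lambda^2b^2$. Both $(u,b)$ and $(\tilde u,\tilde b)$ are pairs of coprime positive integers, so $\lambda=1$. Thus $\tilde F=F$ and the triples are equal.
\end{proof}

We can now complete the count.

\begin{proof}[Proof of Theorem \ref{quintic}]
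By Proposition \ref{sieve} there are $\gg T^4$ good triples. By Example \ref{example} and \eqref{upper}, each defines an $A_5$-field $K$ with $D_K\le CT^{14}$, for a fixed constant $C$. By Lemma \ref{local} the associated $q$ is either $1$ or a prime divisor of $D_K$ larger than $T^2$. So for a given $K$ there are $O(1)$ possible values of $q$, and by Proposition \ref{unique} the field arises from $O(1)$ good triples. Hence $N_5(CT^{14})\gg T^4$, which is the theorem.
\end{proof}

\begin{remark}
The polynomial $P=x^2+3b^2$ has no real root, and $(F/P)'=3R^2/P^2\ge0$ on $\R$. So $F$ has exactly one real root, and all the fields counted above have signature $(1,2)$.
\end{remark}

\end{document}
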